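# A Short Proof of the Tight Lower Bounds for Graphs of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the lower bounds of Lokshtanov, Marx and Saurabh. Unless SAT on $n$ variables, with clauses of arbitrary length, has an $\mathcal O^*((2-\delta)^n)$ time algorithm for some $\delta>0$, there is no $\epsilon>0$ for which

- INDEPENDENT SET, MAX CUT or PARTITION INTO TRIANGLES has an $\mathcal O^*((2-\epsilon)^{\mathbf{tw}(G)})$ time algorithm,
- DOMINATING SET or ODD CYCLE TRANSVERSAL has an $\mathcal O^*((3-\epsilon)^{\mathbf{tw}(G)})$ time algorithm, or
- $q$-COLORING, for some $q\ge3$, has an $\mathcal O^*((q-\epsilon)^{\mathbf{tw}(G)})$ time algorithm.

The bounds hold for pathwidth, and the last one also for the feedback vertex set number. We encode the formula once, as a grid of tiles labeled by words with a common letter sum. Such words are equal as soon as they are comparable, so a reduction only has to express inequalities between single letters. An edge, a five-vertex path or a triangle suffices for this.

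## 1 Introduction

Many NP-hard problems can be solved in time $\mathcal O^*(c^{\mathbf{tw}(G)})$ by dynamic programming on a tree decomposition, where $\mathcal O^*$ hides factors polynomial in the input size. For the six problems above, Lokshtanov, Marx and Saurabh [11] proved that lowering the known base $c$ would speed up exhaustive search for SAT. We prove all six of their theorems, with the same numbering and without using any external result.

To rule out a base below $q$, one has to carry an assignment of $n$ variables through separators of about $n/\log q$ vertices. The difficulty is that the natural gadgets do not copy a state exactly: they let it drift in one direction. In [11] this is handled by repeating the construction until some copy is free of drift. Each problem also receives its own clause gadgets and its own search strategy for bounding the width.

Our proof rests on the following observation.

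> If two words have the same letter sum, and each letter of the first is at most the corresponding letter of the second, then the words are equal.

Restricting to words of one sum costs a vanishing fraction of the information per letter, and it makes drift impossible. We use these words for all communication, including the bit that records whether a clause has been satisfied. The clauses, the width and the running time are then each handled once, in Section 2. Apart from $q$-COLORING, which we reduce from SAT directly, no problem needs a clause gadget. There is no repetition, no counting gadget and no search game.

For the three problems with base $2$, our graphs have pathwidth $(1+\eta)n+\mathcal O(1)$ for any fixed $\eta>0$, where those of [11] have $n+\mathcal O(1)$. This makes no difference to the theorems.

**Complexity Assumption.** As in [11], SAT means satisfiability of CNF formulas with no bound on the clause length. The distinction matters. The refutations of the Exponential Time Hypothesis announced in 2026 also refute the bounded-length form of its strong variant (see [10]), while the unbounded form is still in use as a hypothesis [13]. Our theorems are implications, proved by polynomial time reductions, and do not depend on these developments.

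**Related Work.** We keep from [11] the grouping of variables, the arrangement by groups and clauses, and the use of guarded cliques and three-state paths for domination. The bound for INDEPENDENT SET has a textbook presentation [2]. Lampis [8] streamlined reductions of this kind by starting from constraint satisfaction of bounded arity, which corresponds to bounded clause length. In [9] he moved the treatment of drift into a separate hardness proof for a promise problem with monotone assignments. Lemma 1 below plays that role here, with a proof of a few lines.

The closest precedents for our observation are the following. Iwata and Yoshida [6] turn inequalities into equalities for INDEPENDENT SET by building binary counters into the graph. Hegerfeld and Kratsch [5], extending a technique of Cygan et al. [1], use encodings with a fixed number of deleted vertices for ODD CYCLE TRANSVERSAL, and enforce that number with a dedicated gadget. Their bounds, like those of Esmer, Focke, Marx and Rzążewski [3], hold for more restrictive parameters, which we do not pursue. In our proof the fixed sum is a property of the list of tiles, so the graph never has to enforce it.

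Other ingredients are borrowed as well. The grid resembles GRID TILING WITH $\le$ of Marx and Sidiropoulos [12]. MAX CUT is derived from VERTEX COVER in [5], and we take the same route. Section 6 combines the clause path of [11] with list-coloring paths of the kind used in [7, 8]. The rings in Section 8 come from the classical reduction to 3-DIMENSIONAL MATCHING [4]. Our contribution is the common reduction and the small gadgets that it permits.

## 2 Preliminaries

Graphs are simple, $N[v]$ is the closed neighborhood of $v$, and logarithms are binary. A *path decomposition* of $G$ is a sequence of vertex sets, called bags, such that each edge lies in some bag and each vertex lies in a nonempty interval of bags. Its width is the largest bag size minus one, and $\mathbf{pw}(G)$ is the least possible width. As $\mathbf{tw}(G)\le\mathbf{pw}(G)$, it is enough to prove the bounds for pathwidth. Our reductions construct the decompositions explicitly, so the assumed algorithms may take one as part of the input.

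**The code.** Fix integers $q,p\ge2$. Constants hidden by $\mathcal O(1)$ may depend on both. Let $\Sigma=\{0,\dots,q-1\}$. The words in $\Sigma^p$ have at most $qp$ different letter sums. Let $s$ be a most frequent sum, let $W$ be the set of words with sum $s$, and put $b=\lfloor\log|W|\rfloor$. Then $|W|\ge2$ and $q^p/(qp)\le|W|\le q^p$, so

$$b/p\to\log q\qquad\text{as }p\to\infty. \tag{1}$$

Let $\phi=C_1\wedge\dots\wedge C_m$ be a formula on $n$ variables with no empty clause. By repeating a clause and adding at most $2b$ unused variables, we may assume that $m\ge2$ and $n=tb$ with $t\ge2$. Split the variables into groups $F_1,\dots,F_t$ of size $b$. For each group, give its $2^b$ assignments distinct *codewords* in $W$. Also give the bits $0$ and $1$ two distinct codewords in $W$. An assignment to a group *satisfies* a clause if it makes one of its literals true.

**The grid.** Take a grid of *cells* $(i,j)$, with rows $1\le i\le t$ and columns $1\le j\le m$. Two cells that are adjacent in a row or column share a *border*. A *tile* of cell $(i,j)$ consists of an assignment $\alpha$ to $F_i$ and two bits $f,f'$, subject to two rules:

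- $f'=1$ if and only if $f=1$ or $\alpha$ satisfies $C_j$;
- $f=0$ if $i=1$, and $f'=1$ if $i=t$.

The tile writes the codeword of $\alpha$ on the left and right borders of its cell, that of $f$ on the top border, and that of $f'$ on the bottom border, as far as these borders exist. Let $T_c$ be the set of tiles of cell $c$, with tiles of different cells regarded as distinct. Then $1\le|T_c|\le2^{b+1}$.

Each border consists of $p$ *wires*, one for each position of a word. A wire is directed from the left or upper cell, its *tail*, to the other cell, its *head*. For a tile $\tau$ of either cell, let $\tau(e)\in\Sigma$ be the letter that $\tau$ writes on the wire $e$. Let $K$ be the number of cells plus the number of wires.

A *selection* chooses one tile in each cell. It gives each wire $e$ a letter $x_e$ from the tail and a letter $y_e$ from the head. The selection is *exact* if $x_e=y_e$ for all $e$, and *monotone* if $x_e\le y_e$ for all $e$.

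**Lemma 1.** *The following are equivalent: $\phi$ is satisfiable; there is an exact selection; there is a monotone selection.*

*Proof.* Let $\alpha_1,\dots,\alpha_t$ be the restrictions of a satisfying assignment to the groups. In cell $(i,j)$ choose the tile with assignment $\alpha_i$ whose bit $f$ tells whether one of $\alpha_1,\dots,\alpha_{i-1}$ satisfies $C_j$. This selection is exact, and exact selections are monotone.

Now take a monotone selection. The two words on a border are comparable letter by letter and both have sum $s$, so they are equal. Hence all tiles in row $i$ have the same assignment $\alpha_i$, and the bit $f'$ of each tile is the bit $f$ of the tile below it. In column $j$ the bits start at $0$ and end at $1$, so the tile in some row $i$ has $f=0$ and $f'=1$. Then $\alpha_i$ satisfies $C_j$. Thus $\alpha_1,\dots,\alpha_t$ together satisfy $\phi$. □

**Width and running time.** A graph *follows the grid* if it is a union of subgraphs $G_c$, one for each cell and each with $\mathcal O(1)$ vertices, in which every vertex lies in only one $G_c$, with two exceptions. Each wire has one vertex, its *port*, shared by the subgraphs of its tail and its head. In addition, one vertex $z$ may be shared by all the subgraphs.

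**Lemma 2.** *If $G$ follows the grid, then $\mathbf{pw}(G)\le tp+\mathcal O(1)$.*

*Proof.* Order the cells column by column, each column from top to bottom. Let the bag of $c$ contain $V(G_c)$, the vertex $z$ if present, and the ports of all wires whose tail comes before $c$ and whose head comes after $c$. This is a path decomposition. A border within a column joins consecutive cells and so passes over no cell. In each row, at most one border passes over $c$. Hence at most $tp$ ports are added to the bag. □

**Lemma 3.** *Fix $q\ge2$ and a graph parameter $\kappa$. Suppose that for every $p\ge2$ there is a polynomial time reduction from SAT to a problem $\Pi$ whose output satisfies $\kappa(G)\le tp+\mathcal O(1)$. If $\Pi$ has an $\mathcal O^*((q-\epsilon)^{\kappa(G)})$ time algorithm for some $\epsilon>0$, then SAT has an $\mathcal O^*((2-\delta)^n)$ time algorithm for some $\delta>0$.*

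*Proof.* We may assume $\epsilon<1$. Since $t=n/b$, the reduction followed by the algorithm takes time $\mathcal O^*((q-\epsilon)^{pn/b})$. By (1), $(q-\epsilon)^{p/b}$ tends to $(q-\epsilon)^{1/\log q}<2$. Fix a $p$ for which it is less than $2$. □

All constructions below take polynomial time for fixed $p$ and $q$. By Lemma 3, it remains only to check their correctness and their width.

## 3 Independent Set

INDEPENDENT SET asks whether a graph has a given number of pairwise nonadjacent vertices.

**Theorem 1.** *An $\mathcal O^*((2-\epsilon)^{\mathbf{pw}(G)})$ time algorithm for INDEPENDENT SET, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

**Construction.** Let $q=2$. Make each $T_c$ a clique. For each wire $e$ add an edge $e_0e_1$. Join $e_0$ to the tiles $\tau$ of the tail with $\tau(e)=1$, and join $e_1$ to the tiles $\tau$ of the head with $\tau(e)=0$. Call the graph $G$.

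**Lemma 4.** *$G$ has an independent set of size $K$ if and only if $\phi$ is satisfiable.*

*Proof.* The sets $T_c$ and $\{e_0,e_1\}$ partition $V(G)$ into $K$ cliques. An independent set of size $K$ therefore consists of a selection and, for each wire $e$, a vertex $e_a$ adjacent to no selected tile. The vertex $e_a$ has this property exactly when $x_e\le a\le y_e$. So such a set exists exactly when there is a monotone selection, and Lemma 1 applies. □

The graph follows the grid: take $e_1$ as the port, and put $e_0$ in the subgraph of the tail. Lemmata 2, 3 and 4 give Theorem 1.

## 4 Dominating Set

DOMINATING SET asks for a vertex set of at most a given size that meets $N[v]$ for every vertex $v$.

**Theorem 2.** *An $\mathcal O^*((3-\epsilon)^{\mathbf{pw}(G)})$ time algorithm for DOMINATING SET, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

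**Construction.** Let $q=3$. For each cell $c$ add a *guard* $g_c$ and make $T_c\cup\{g_c\}$ a clique. For each wire $e$ add a path $e_1e_2e_3e_4e_5$. Join each tile $\tau$ of the tail to the first $2-\tau(e)$ vertices of this path, and each tile $\tau$ of the head to its last $\tau(e)$ vertices. Call the graph $G$.

**Lemma 5.** *$G$ has a dominating set of size at most $K$ if and only if $\phi$ is satisfiable.*

*Proof.* The tiles of any selection dominate all the cliques. On the path of a wire $e$ they leave undominated precisely the $3+x_e-y_e$ consecutive vertices

$$e_{3-x_e},\ \dots,\ e_{5-y_e}.$$

If $\phi$ is satisfiable, take an exact selection. Three consecutive vertices remain on each path, and adding the middle one gives a dominating set of size $K$.

Conversely, let $D$ be a dominating set of size at most $K$. The $K$ sets $N[g_c]$ and $N[e_3]$ are disjoint, so $D$ consists of one vertex from each. A guard in $D$ can be replaced by any tile of its cell. Thus we may assume that $D$ consists of a selection and one vertex on each path. That vertex dominates at most three vertices of its path, so $3+x_e-y_e\le3$. The selection is monotone, and $\phi$ is satisfiable by Lemma 1. □

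The graph follows the grid: take $e_3$ as the port, and put $e_1,e_2$ with the tail and $e_4,e_5$ with the head. Lemmata 2, 3 and 5 give Theorem 2.

## 5 Max Cut

MAX CUT asks for a partition of the vertices into two sides with at least a given number of edges between them.

**Theorem 3.** *An $\mathcal O^*((2-\epsilon)^{\mathbf{pw}(G)})$ time algorithm for MAX CUT, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

**Construction.** Start with the graph $G$ of Section 3, and add a vertex $z$ adjacent to all its vertices. For each edge $uv$ of $G$, add two new vertices $u',v'$ and complete the five-cycle $z\,u'\,u\,v\,v'$. Call the result $H$.

**Lemma 6.** *$H$ has a cut of size at least $4|E(G)|+K$ if and only if $\phi$ is satisfiable.*

*Proof.* Fix the set $S\subseteq V(G)$ of vertices on the side opposite to $z$. The edges from $z$ to $V(G)$ contribute $|S|$ to the cut. With the best placement of $u'$, the path $zu'u$ contributes $1$ if $u\in S$ and $2$ otherwise. So the five-cycle of $uv$ contributes $2$ if $u,v\in S$ and $4$ otherwise. The best cut for $S$ therefore has size

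$$4|E(G)|+|S|-2|E(G[S])|.$$

Removing from $S$ an endpoint of an edge of $G[S]$ increases this quantity. Its maximum is thus $4|E(G)|$ plus the largest size of an independent set of $G$. Now apply Lemma 4. □

The graph $H$ follows the grid: add $z$ to every $G_c$, and add each pair $u',v'$ to one subgraph that contains $uv$. Lemmata 2, 3 and 6 give Theorem 3.

## 6 Graph Coloring

$q$-COLORING asks for a map from the vertices to $\Sigma$ that gives adjacent vertices different colors. Let $\mathbf{fvs}(G)$ be the least number of vertices whose deletion leaves a forest. To cover this parameter too, we use the groups and codewords of Section 2 without the grid.

**Theorem 4.** *Let $q\ge3$. An $\mathcal O^*((q-\epsilon)^{\mathbf{pw}(G)})$ or $\mathcal O^*((q-\epsilon)^{\mathbf{fvs}(G)})$ time algorithm for $q$-COLORING, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

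**Construction.** Add a clique $Q$ on $q$ vertices, and name the colors after its vertices. We can then restrict any other vertex to a *list* of colors by joining it to the vertices of $Q$ outside the list.

For a color $\gamma$, let $(a_0,\dots,a_\ell)$ be $(0,1,2,0)$ if $\gamma=0$. Otherwise let it be $(0,a,\gamma)$ for some color $a\notin\{0,\gamma\}$. In both cases any three consecutive terms are distinct. A *$\gamma$-blocker* from $u$ to $v$ is a path $u\,w_1\cdots w_\ell\,v$, where $w_i$ is a new vertex with list $\{a_{i-1},a_i\}$.

For each group $F_i$ add an ordered set $U_i$ of $p$ vertices, whose colors spell a word. For each clause $C_j$, enumerate the pairs $(i,\alpha)$ such that $\alpha$ is an assignment to $F_i$ satisfying $C_j$. Repeat one pair if needed to make their number $r$ even. Add a *clause path* $u_1\cdots u_r$ with one vertex for each pair. Its two ends have list $\{0,1\}$, and its other vertices have list $\{0,1,2\}$.

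Finally, let $u_h$ stand for $(i,\alpha)$. For each $v\in U_i$ and each color $\gamma$ other than the letter of the codeword of $\alpha$ at position $v$, add a $\gamma$-blocker from $u_h$ to $v$. Call the graph $G$.

**Lemma 7.** *A coloring of $u$ and $v$ fails to extend to a $\gamma$-blocker from $u$ to $v$ exactly when $u$ has color $0$ and $v$ has color $\gamma$.*

*Proof.* If $u$ has color $0$, then $w_1,\dots,w_\ell$ are forced in turn to take the colors $a_1,\dots,a_\ell$. This is proper exactly when $v$ does not have color $a_\ell=\gamma$. If $u$ has another color, give $w_i$ the color $a_{i-1}$ for $i<\ell$. Both colors in the list of $w_\ell$ differ from $a_{\ell-2}$, and one of them differs from the color of $v$. □

**Lemma 8.** *$G$ is $q$-colorable if and only if $\phi$ is satisfiable.*

*Proof.* Given a satisfying assignment, color each $U_i$ with the codeword of its restriction $\alpha_i$ to $F_i$. On each clause path, give color $0$ to one vertex standing for a pair $(i,\alpha_i)$. Color the rest of the path $1,2,1,\dots$, working from each end towards that vertex. By Lemma 7 the coloring extends to all blockers.

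Conversely, take a proper coloring. Give $F_i$ the assignment whose codeword is spelled by $U_i$, or any assignment if there is none. Each clause path has a vertex of color $0$. Otherwise its colors would alternate between $1$ and $2$ with both ends colored $1$, which is impossible as $r$ is even. If this vertex stands for $(i,\alpha)$, then $U_i$ spells the codeword of $\alpha$ by Lemma 7. So the clause is satisfied. □

Let $X=Q\cup U_1\cup\dots\cup U_t$. The graph $G-X$ consists of the clause paths with pendant paths attached, so $\mathbf{fvs}(G)\le tp+q$. For a path decomposition, go through the clause paths one after another. For each $u_h$ take the bag consisting of $X$, $u_h$, its successor if any, and the blockers starting at $u_h$. This has width $tp+\mathcal O(1)$. Lemmata 3 and 8 give Theorem 4.

## 7 Odd Cycle Transversal

ODD CYCLE TRANSVERSAL asks whether a graph can be made bipartite by deleting at most $k$ vertices.

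**Theorem 5.** *An $\mathcal O^*((3-\epsilon)^{\mathbf{pw}(G)})$ time algorithm for ODD CYCLE TRANSVERSAL, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

**Construction.** Let $q=3$. For each cell $c$ add a guard $g_c$ and make $T_c\cup\{g_c\}$ a clique. Add one vertex $z$ adjacent to all tiles.

Call the sides of a bipartition $0$ and $1$. A tile $\tau$ *pins a vertex $v$ to side $1$* by an edge $\tau v$. It *pins $v$ to side $0$* by a path of length two from $\tau$ to $v$ with a new middle vertex. If $\tau$ is on side $0$ and no vertex of the pin is deleted, then $v$ is on the stated side.

For each wire $e$ add a triangle $e_0e_1e_2$ and the following pins.

- A tile $\tau$ of the tail pins $e_0$ to side $\tau(e)$ if $\tau(e)\le1$, and to both sides if $\tau(e)=2$.
- A tile $\tau$ of the head pins $e_1$ and $e_2$ to side $1-\tau(e)$ if $\tau(e)\le1$, and pins nothing if $\tau(e)=2$.

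Call the graph $G$, and let $k$ be $\sum_c(|T_c|-1)$ plus the number of wires.

**Lemma 9.** *$G$ has an odd cycle transversal of size at most $k$ if and only if $\phi$ is satisfiable.*

*Proof.* If $\phi$ is satisfiable, take an exact selection and delete the unselected tiles. Put the selected tiles on side $0$, and put $z$ and the guards on side $1$. On a wire with letter $x\le1$, delete $e_2$, and put $e_0$ on side $x$ and $e_1$ on side $1-x$. On a wire with letter $2$, delete $e_0$ and put $e_1,e_2$ on different sides. Every pin whose two ends survive is respected, so the middle vertices of the pins can be placed as well. We have deleted $k$ vertices and obtained a bipartite graph.

Conversely, suppose that deleting at most $k$ vertices leaves a bipartite graph. The sets $T_c\cup\{g_c\}$ and $\{e_0,e_1,e_2\}$ are disjoint cliques, and at most two vertices of each survive. This already takes $k$ deletions. Hence exactly two vertices of each clique survive, as do $z$ and all middle vertices. Select a surviving tile in each cell. Name the sides so that $z$ is on side $1$, which puts the selected tiles on side $0$.

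Consider a wire $e$. If $y_e=2$, then certainly $x_e\le y_e$. If $y_e\le1$, the adjacent vertices $e_1,e_2$ are both pinned to side $1-y_e$, so one of them is deleted. The other survives, and so does $e_0$, which must then be on side $y_e$. The pins from the tail now force $x_e=y_e$. The selection is monotone, and $\phi$ is satisfiable by Lemma 1. □

The graph follows the grid: share $z$, take $e_0$ as the port, put $e_1,e_2$ with the head, and put each pin with its tile. Lemmata 2, 3 and 9 give Theorem 5.

## 8 Partition Into Triangles

PARTITION INTO TRIANGLES asks whether the vertex set can be split into triples that each induce a triangle.

**Theorem 6.** *An $\mathcal O^*((2-\epsilon)^{\mathbf{pw}(G)})$ time algorithm for PARTITION INTO TRIANGLES, with $\epsilon>0$, yields an $\mathcal O^*((2-\delta)^n)$ time algorithm for SAT for some $\delta>0$.*

**Construction.** Let $q=2$. A tile $\tau$ *claims* the wires $e$ that leave its cell and have $\tau(e)=1$, and those that enter its cell and have $\tau(e)=0$. A wire is claimed by $x_e+1-y_e$ selected tiles. So a selection is exact if and only if it claims every wire exactly once.

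A tile claims $s$ wires on each outgoing border and $p-s$ on each incoming one. Hence all tiles of a cell $c$ claim the same number $d_c$ of wires. We have $d_c\ge2$, because $|W|\ge2$ implies $0<s<p$, and every cell has at least two borders.

Make each wire a vertex. For each tile $\tau\in T_c$ add a cycle, its *ring*, with edges numbered $1,\dots,2d_c$ in order. For each cell $c$ and each $i=1,\dots,d_c$ do the following.

- In the ring of each $\tau\in T_c$, join both ends of edge $2i-1$ to the $i$-th wire claimed by $\tau$.
- Add a set $Z_{c,i}$ of $|T_c|-1$ new vertices, each joined to both ends of edge $2i$ in every ring of $c$.

Call the graph $G$.

**Lemma 10.** *$G$ has a partition into triangles if and only if $\phi$ is satisfiable.*

*Proof.* The vertices outside the rings are pairwise nonadjacent, and the rings are even cycles with no edges between them. So every triangle consists of a ring edge and a vertex outside the rings. That vertex is the corresponding wire if the edge has number $2i-1$, and a vertex of $Z_{c,i}$ if it has number $2i$.

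In a partition into triangles, the edges used in a ring form a perfect matching of it. They are therefore all its odd edges or all its even edges. In the first case the triangles of the ring cover the wires claimed by its tile. In the second case they cover one vertex of each $Z_{c,i}$. As $|Z_{c,1}|=|T_c|-1$, exactly one ring of each cell uses its odd edges. The tiles of these rings claim every wire exactly once, so they form an exact selection.

Conversely, given an exact selection, use the odd edges of the selected rings to cover the wires. Use the even edges of the other $|T_c|-1$ rings of each cell $c$ to cover the sets $Z_{c,i}$. This partitions $G$ into triangles. Lemma 1 completes the proof. □

The graph follows the grid, with each wire as its own port. Lemmata 2, 3 and 10 give Theorem 6. The bound also holds for TRIANGLE PACKING, which contains this problem as a special case.

## 9 Conclusion

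Five of the six bounds come from one grid of tiles, and the sixth comes directly from the same grouping of variables. Once all words have the same sum, the letters of the alphabet can be carried by very small gadgets: an edge, a five-vertex path, a triangle or a single vertex.

The five grid reductions also work under the weaker primal pathwidth hypothesis of [9]. Suppose that $\phi$ comes with a path decomposition of its primal graph whose bags have size at most $w$. Order the clauses along it, and let $B_j$ be a bag containing the variables of $C_j$. Greedy coloring of intervals splits the variables into $t=\max\{2,\lceil w/b\rceil\}$ groups $F_i$, each meeting every bag in at most $b$ variables. Let a tile of cell $(i,j)$ assign only $F_i\cap B_j$, and let the border between columns $j$ and $j+1$ carry a codeword for the restriction to $F_i\cap B_j\cap B_{j+1}$. Each variable occupies consecutive cells of one row, so Lemma 1 remains valid. The rest is unchanged, and the running time becomes $\mathcal O^*((2-\delta)^w)$.

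We end with a question.

- Tight bounds for connectivity problems, and for parameters such as clique-width, also rely on gadgets whose state drifts in one direction. How many of those proofs can be reduced to a single wire gadget over the same grid?
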